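\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}

\begin{document}

\title{A short proof that MA$_{\omega_1}(S)[S]$ does not imply $\mathcal{K}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peng and Wu that MA$_{\omega_1}(S)[S]$ is consistent with Pr$_1(\omega_1,2,\omega)$, and even with Pr$_0(\omega_1,\omega_1,\omega)$. It is enough to force with one poset of finite conditions before the usual iteration for MA$_{\omega_1}(S)$. We also show in ZFC that every complete coherent Suslin tree forces the failure of $\mathcal{K}_2$.
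\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom grew out of the work of Solovay and Tennenbaum \cite{ma} on Suslin's problem. Todorcevic and Veli\v{c}kovi\'c \cite{tv} showed that MA$_{\omega_1}$ is a Ramsey-theoretic statement, which led to the study of its two-dimensional fragments.
\begin{itemize}
\item (\cite{tv}) $\ms{K}_2$ says that all c.c.c. posets have property (K): among uncountably many conditions, uncountably many are pairwise compatible.
\item (\cite{st89}, \cite{lt}) Call a partition $[\omega_1]^2=K_0\cup K_1$ \emph{c.c.c.} if among uncountably many finite 0-homogeneous sets there are always two with 0-homogeneous union. $\mc{K}_2$ says that each such partition admits an uncountable 0-homogeneous set.
\end{itemize}
In the opposite direction are the following strong coloring principles (see \cite{ss94}). In both, $n$ ranges over $\omega$ and $\langle a_\alpha:\alpha<\omega_1\rangle$ ranges over sequences of pairwise disjoint $n$-element subsets of $\omega_1$.
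\begin{itemize}
\item Pr$_1(\omega_1,\kappa,\omega)$ asks for $c:[\omega_1]^2\ra\kappa$ such that for each such sequence and each $k<\kappa$, some $\alpha<\beta$ satisfy $c[a_\alpha\times a_\beta]=\{k\}$.
\item Pr$_0(\omega_1,\kappa,\omega)$ asks for $c:[\omega_1]^2\ra\kappa$ such that for each such sequence and each $H:n\times n\ra\kappa$, some $\alpha<\beta$ satisfy $c(a_\alpha(i),a_\beta(j))=H(i,j)$ for all $i,j<n$.
\end{itemize}
A witness of Pr$_1(\omega_1,2,\omega)$ is, by the $\Delta$-system lemma, a c.c.c. partition with no uncountable 0-homogeneous set. So it refutes $\mc{K}_2$, and hence $\ms{K}_2$.

Given a Suslin tree $S$, MA$_{\omega_1}(S)$ is MA$_{\omega_1}$ restricted to the c.c.c. posets which keep $S$ Suslin. The models of MA$_{\omega_1}(S)[S]$ are the $S$-generic extensions of models of MA$_{\omega_1}(S)$. Replacing c.c.c. by proper gives PFA$(S)$ and PFA$(S)[S]$. These extensions satisfy many consequences of MA$_{\omega_1}$ but not MA$_{\omega_1}$ itself, and Larson and Todorcevic asked the following.

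\begin{question}[\cite{lt}]\label{q1}
Is $\mc{K}_2$ a consequence of $\mathrm{MA}_{\omega_1}(S)[S]$?
\end{question}

Peng and Wu settled this with the next two theorems, which we reprove in Sections 3--5. As in their paper, the tree $S$ is complete coherent.

\begin{thm}[\cite{pw}]\label{thm1}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{MA}_{\omega_1}(S)[S]+\mathrm{Pr}_1(\omega_1,2,\omega)$. Hence the answer to Question \ref{q1} is negative.
\end{thm}

\begin{thm}[\cite{pw}]\label{thm2}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{MA}_{\omega_1}(S)[S]+\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$.
\end{thm}

We know of two earlier proofs of Theorem \ref{thm1}. In \cite{pw}, a coloring of $[S]^2$ is built from CH, and a property of it is carried through the successor and limit stages of a tailored iteration. A further argument shows that this iteration still yields MA$_{\omega_1}(S)$. Later Peng \cite{peng} found a c.c.c. indestructible construction. He takes a Kurepa family from $\diamondsuit^+$, thins it generically, transfers it to $S$, and uses it to construct a coloring of $[S]^2$.

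The proof below needs no tailored iteration, no Kurepa family and no recursive construction of a coloring. It rests on a function $F:[\omega_1]^2\ra[\omega_1]^{<\omega}$ unrelated to the tree, whose existence takes one $\Delta$-system argument. The color of a pair is read off from the number of 1's that the generic branch has on $F(\alpha,\beta)$.

Two ingredients come from the earlier proofs. From \cite{pw} we take the idea of treating finitely many modifications of the branch at once, so that one of them gets the right color, together with the counting that selects it. From \cite[Lemma 4]{peng} we take the use of the c.c.c. to meet a new uncountable family with an old one. Unlike Peng's construction, our preparatory forcing does not preserve CH.

If only the failure of $\mc{K}_2$ is wanted, no preparation is needed at all.

\begin{thm}\label{thm3}
Every complete coherent Suslin tree forces that $\mc{K}_2$ fails and that the c.c.c. is not productive.
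\end{thm}

So for such $S$, PFA$(S)[S]$ refutes both $\ms{K}_2$ and $\mc{K}_2$. This answers the corresponding parts of \cite[Question 5]{pw} and \cite[Question 1]{peng}. We do not know whether PFA$(S)[S]$ decides Pr$_1(\omega_1,2,\omega)$.

Section 2 collects standard facts, and Section 3 adds the function $F$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5. Section 6, on which nothing else depends, proves Theorem \ref{thm3}.

\section{Preliminary}

For a finite set $a$ of ordinals, $a(i)$ denotes its $i$th element. For nonempty $a$ and $b$, $a<b$ means $\max a<\min b$. If $f$ is defined on unordered pairs, we write $f(\alpha,\beta)$ for $f(\{\alpha,\beta\})$.

A \emph{block family} is an uncountable family of nonempty finite subsets of $\omega_1$ that is linearly ordered by $<$. Any family of nonempty finite subsets of $\omega_1$ whose minima are unbounded in $\omega_1$ contains a block family. In particular, finitely many block families $\ms{A}_x$ have a \emph{join}: a block family each member of which is given as $a=\bigcup_x a_x$ with $a_x\in\ms{A}_x$.

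Our Suslin trees are downward closed subsets of $2^{<\omega_1}$, and $ht(s)$ is the domain of $s$. Such a tree is \emph{complete coherent} if each of its levels consists of exactly the finite modifications of one function. We use two standard results; together they give the usual consistency proof of MA$_{\omega_1}(S)$.

\begin{fact}[see \cite{dj}, \cite{larson}]\label{tree}
Under $\diamondsuit$, complete coherent Suslin trees exist.
\end{fact}

\begin{fact}[see \cite{farah}, \cite{lt}]\label{mas}
If $2^{\omega_1}=\omega_2$ and $S$ is a Suslin tree, then some c.c.c. poset forces that $S$ is Suslin and $\mathrm{MA}_{\omega_1}(S)$ holds.
\end{fact}

The poset in Fact \ref{mas} is the Solovay--Tennenbaum iteration, restricted to iterands whose product with $S$ is c.c.c.

\section{An initial model}

The following property involves no tree.

\begin{defn}
For $F:[\omega_1]^2\ra[\omega_1]^{<\omega}$, $\psi(F)$ is the assertion that for every block family $\ms{A}$ and every $D\in[\omega_1]^{<\omega}$, there are $a<b$ in $\ms{A}$ such that $F$ is constant on $a\times b$ with a value containing $D$.
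\end{defn}

We add $F$ by finite conditions. At the same time, in the manner of the specializing forcing of \cite{bmr}, we split each block family of the ground model into countably many pieces in which all pairs are as required.

\begin{defn}\label{defP}
$\mc{P}$ consists of all $p=(u_p,F_p,h_p)$ such that
\begin{enumerate}[$(i)$]
\item $u_p\in[\omega_1]^{<\omega}$, and $F_p$ is a function on $[u_p]^2$ with $F_p(\alpha,\beta)\in[\beta]^{<\omega}$ for $\alpha<\beta$;
\item $h_p$ is a finite function into $\omega$, defined on triples $(\ms{A},D,a)$ where $\ms{A}$ is a block family, $a\in\ms{A}$ and $D\cup a\subseteq u_p$;
\item if $a<b$ and $h_p(\ms{A},D,a)=h_p(\ms{A},D,b)$, then $F_p$ is constant on $a\times b$ with a value containing $D$.
\end{enumerate}
A stronger condition is one that is larger in all three coordinates.
\end{defn}

We can always enlarge $u_p$, giving new pairs the value $\emptyset$. We can then add any triple to $dom(h_p)$, giving it an unused value. So a generic filter over $V$ yields a total function $F:[\omega_1]^2\ra[\omega_1]^{<\omega}$ and a function $h$ which together satisfy $(iii)$, where $h(\ms{A},D,a)$ is defined for all block families $\ms{A}\in V$, all finite $D$ and all $a\in\ms{A}$.

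\begin{lem}\label{knaster}
$\mc{P}$ has property $(K)$.
\end{lem}
\begin{proof}
Let $p_\xi=(u_\xi,F_\xi,h_\xi)$, $\xi<\omega_1$, be conditions. Let $J_\xi$ be the finite set of pairs $(\ms{A},D)$ that begin a triple in $dom(h_\xi)$. Passing to an uncountable set of indices, we arrange that
\begin{enumerate}
\item the sets $u_\xi$, the sets $dom(h_\xi)$ and the sets $J_\xi$ form $\Delta$-systems, with roots $r$, $d$ and $J$ respectively;
\item $F_\xi\up_{[r]^2}$ and $h_\xi\up_d$ do not depend on $\xi$;
\item if $\xi<\eta$, then every element of $u_\xi$ is below every element of $u_\eta\setminus r$;
\item if $(\ms{A},D,a)\in dom(h_\xi)\setminus d$ and $(\ms{A},D)\in J$, then $a\cap r=\emptyset$.
\end{enumerate}
In (2) there are only countably many possibilities. For (4), since block families are pairwise disjoint, only finitely many triples have $(\ms{A},D)\in J$ and $a\cap r\neq\emptyset$. Each lies in $dom(h_\xi)\setminus d$ for at most one $\xi$, and we discard these $\xi$.

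Given $\xi<\eta$, let $q=(u_\xi\cup u_\eta,F_q,h_\xi\cup h_\eta)$, where $F_q$ extends $F_\xi\cup F_\eta$ by
$$F_q(\alpha,\beta)=u_\xi\quad\text{for }\alpha\in u_\xi\setminus r\text{ and }\beta\in u_\eta\setminus r.$$
By (1)--(3), $q$ satisfies $(i)$ and $(ii)$. In $(iii)$, the only new case is that one triple is in $dom(h_\xi)\setminus d$ and the other is in $dom(h_\eta)\setminus d$. Then $(\ms{A},D)\in J$, so $a\subseteq u_\xi\setminus r$ and $b\subseteq u_\eta\setminus r$ by (4) and (3). Thus $F_q$ has the constant value $u_\xi\supseteq D$ on $a\times b$. So $q$ is a common extension of $p_\xi$ and $p_\eta$.
\end{proof}

Although $\mc{P}$ deals only with the block families of $V$, there is no need to iterate it.

\begin{lem}\label{indestructible}
If $\dot{\mc{R}}$ is a $\mc{P}$-name for a c.c.c. poset, then $\mc{P}*\dot{\mc{R}}$ forces $\psi(\dot F)$.
\end{lem}
\begin{proof}
Fix a finite $D$ and a condition $q$ forcing that $\dot{\ms{A}}$ is a block family. In $V$, recursively choose $q_\xi\leq q$ and $a_\xi$ for $\xi<\omega_1$ so that $q_\xi\Vdash a_\xi\in\dot{\ms{A}}$ and $a_\xi<a_\eta$ whenever $\xi<\eta$. Then $\ms{B}=\{a_\xi:\xi<\omega_1\}$ is a block family in $V$.

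As $\mc{P}*\dot{\mc{R}}$ is c.c.c., some $q'\leq q$ forces that $q_\xi$ is in the generic filter for uncountably many $\xi$. In an extension by a generic filter containing $q'$, the set $\ms{A}\cap\ms{B}$ is uncountable. So it has members $a<b$ with $h(\ms{B},D,a)=h(\ms{B},D,b)$. By $(iii)$, they are as required.
\end{proof}

\section{\texorpdfstring{MA$_{\omega_1}(S)[S]$}{MA(S)[S]} does not imply \texorpdfstring{$\mc{K}_2$}{K2}}

Let $S$ be a complete coherent Suslin tree. We identify a generic branch of $S$ with the set $g\subseteq\omega_1$ on which it takes the value 1.

For $n<\omega$, let $\nu(n)$ be the largest $k$ such that $2^k$ divides $n+1$. Note that $\nu$ takes the value $k$ on every interval of $2^{k+1}$ natural numbers.

\begin{defn}\label{defc}
Given $F:[\omega_1]^2\ra[\omega_1]^{<\omega}$ and $g\subseteq\omega_1$, define $c_g:[\omega_1]^2\ra\omega$ by
$$c_g(\alpha,\beta)=\nu(|F(\alpha,\beta)\cap g|).$$
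\end{defn}

\begin{fact}\label{flip}
Let $g$ be an $S$-generic branch over a model $W$ passing through $s$, and let $k<\omega$. Put
$$D=[ht(s),ht(s)+2^{k+1})\quad\text{and}\quad g_x=(g\setminus D)\cup x\ \text{ for }x\subseteq D.$$
\begin{enumerate}
\item Each $g_x$ is an $S$-generic branch over $W$ through $s$, and $W[g_x]=W[g]$.
\item For each finite $E\supseteq D$ there is $x\subseteq D$ with $\nu(|E\cap g_x|)=k$.
\end{enumerate}
\end{fact}
\begin{proof}
Exchanging 0 and 1 on a fixed subset of $D$ is an automorphism of $S$ which belongs to $W$ and fixes $s$. This gives (1). For (2), note that $|E\cap g_x|=|(E\cap g)\setminus D|+|x|$ and that $|x|$ can be any of $0,\dots,2^{k+1}$.
\end{proof}

\begin{lem}\label{main}
Suppose that, in a model $W$, $S$ is a complete coherent Suslin tree, $F:[\omega_1]^2\ra[\omega_1]^{<\omega}$, and $\Vdash_S\psi(F)$. Then $S$ forces that $c_{\dot g}$ witnesses $\mathrm{Pr}_1(\omega_1,\omega,\omega)$.
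\end{lem}
\begin{proof}
If not, there are $s\in S$, $k<\omega$ and a name $\dot{\ms{A}}$ such that
$$s\Vdash\dot{\ms{A}}\text{ is a block family and }c_{\dot g}[a\times b]\neq\{k\}\text{ for all }a<b\text{ in }\dot{\ms{A}}.$$
Take $g$, $D$ and $g_x$ as in Fact \ref{flip}, and let $\ms{A}_x$ be the interpretation of $\dot{\ms{A}}$ by $g_x$. These finitely many block families all lie in $W[g]$. Apply $\psi(F)$ there to $D$ and a join of them. We obtain $a<b$ in the join such that $F$ has a constant value $E\supseteq D$ on $a\times b$.

Choose $x\subseteq D$ with $\nu(|E\cap g_x|)=k$. Then $a_x<b_x$ are in $\ms{A}_x$ and $c_{g_x}[a_x\times b_x]=\{k\}$. This is impossible, because $g_x$ is a generic branch through $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V$ satisfy GCH and $\diamondsuit$, and take $S$ from Fact \ref{tree}. Let $G$ be $\mc{P}$-generic and let $F$ be the function it adds. By Lemma \ref{knaster}, $\mc{P}\times S$ is c.c.c., so $S$ is Suslin in $V[G]$. Since $\mc{P}$ is c.c.c. of size $\omega_2$, we have $2^{\omega_1}=\omega_2$ in $V[G]$. Fact \ref{mas} now gives a c.c.c. extension $W$ of $V[G]$ in which $S$ is Suslin and MA$_{\omega_1}(S)$ holds. Of course $S$ remains complete coherent.

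Every $S$-generic extension $W[g]$ is a c.c.c. extension of $V[G]$, so it satisfies $\psi(F)$ by Lemma \ref{indestructible}. By Lemma \ref{main}, $c_g$ witnesses Pr$_1(\omega_1,\omega,\omega)$ in $W[g]$, a model of MA$_{\omega_1}(S)[S]$. In particular, $\min\{c_g,1\}$ witnesses Pr$_1(\omega_1,2,\omega)$.
\end{proof}

\section{\texorpdfstring{MA$_{\omega_1}(S)[S]$}{MA(S)[S]} together with \texorpdfstring{$\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$}{Pr0}}

The model just constructed satisfies Pr$_1(\omega_1,\omega,\omega)$. So Theorem \ref{thm2} follows from a well-known implication (see \cite{st87}, \cite{ss94}). For the reader's convenience we recall the argument, as presented in \cite[Section 5]{pw}.

\begin{fact}
$\mathrm{Pr}_1(\omega_1,\omega,\omega)$ implies $\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$.
\end{fact}
\begin{proof}
Let $c$ witness the former. Take distinct $r_\beta\in2^\omega$ and surjections $\pi_\beta:\omega\ra\beta+1$ for $\beta<\omega_1$. Enumerate as $(l_m,f_m)$, $m<\omega$, the pairs $(l,f)$ with $l<\omega$ and $f:2^l\times2^l\ra\omega$. For $\alpha<\beta$ and $m=c(\alpha,\beta)$, put
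$$c'(\alpha,\beta)=\pi_\beta(f_m(r_\alpha\up_{l_m},r_\beta\up_{l_m})).$$
Let $\langle a_\alpha:\alpha<\omega_1\rangle$ and $H:n\times n\ra\omega_1$ be given, with $n>0$. Thin the sequence to a $<$-increasing one, enumerating a block family $\ms{A}$ that lies above the range of $H$. We may assume that there are $l$ and distinct $t_0,\dots,t_{n-1}\in2^l$ with $r_{a(i)}\up_l=t_i$ for all $a\in\ms{A}$ and $i<n$.

For each $m$, all but countably many $b\in\ms{A}$ have some $a<b$ in $\ms{A}$ with $c[a\times b]=\{m\}$, since otherwise the exceptions would contradict the choice of $c$. Fix $b$ which works for every $m$. Pick $m$ with $l_m=l$ and $\pi_{b(j)}(f_m(t_i,t_j))=H(i,j)$ for all $i,j<n$. The corresponding $a$ satisfies $c'(a(i),b(j))=H(i,j)$ for all $i,j<n$.
\end{proof}

\section{\texorpdfstring{$\mc{K}_2$}{K2} fails after forcing with \texorpdfstring{$S$}{S}}

To prove Theorem \ref{thm3}, we replace the generic $F$ by a function $F_0$ that exists in ZFC and has a weak form of $\psi$. The argument adapts Todorcevic's proof \cite{st07} that the filter $\mc{U}(T)$ of a coherent Aronszajn tree is an ultrafilter when the c.c.c. is productive.

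Fix injections $e_\alpha:\alpha+1\ra\omega$ for $\alpha<\omega_1$ such that $e_\alpha(\alpha)=0$ and any two of them differ at only finitely many points of their common domain. (Add 1 to the coherent injections $\alpha\ra\omega$ from the usual construction of an Aronszajn tree \cite[Chapter II]{kunen}, and append a 0.) For $\alpha\neq\beta$ there is a least $\Delta\leq\min\{\alpha,\beta\}$ with $e_\alpha(\Delta)\neq e_\beta(\Delta)$. Let
$$F_0(\alpha,\beta)=\{\xi<\Delta:e_\alpha(\xi)<\max\{e_\alpha(\Delta),e_\beta(\Delta)\}\}.$$
This set is finite, symmetric in $\alpha$ and $\beta$, and determined by $e_\alpha\up_{\Delta+1}$ and $e_\beta\up_{\Delta+1}$.

\begin{lem}\label{diagonal}
For every block family $\ms{A}\subseteq[\omega_1]^n$ and every $D\in[\omega_1]^{<\omega}$, there are $a<b$ in $\ms{A}$ and a finite $E\supseteq D$ such that for all $i,j<n$, either
\begin{itemize}
\item $F_0(a(i),b(j))=E$, or
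\item $i\neq j$ and $F_0(a(i),b(j))=F_0(a(i),a(j))$.
\end{itemize}
\end{lem}
\begin{proof}
For each countable limit ordinal $\delta$ above $D$, pick $a_\delta\in\ms{A}$ with $\min a_\delta\geq\delta$. Let $R_\delta$ be the union of $D$ and the finite set of $\xi<\delta$ at which the functions $e_\alpha$, $\alpha\in a_\delta$, do not all agree. Let
$$N_\delta=\max\{e_\alpha(\xi):\alpha\in a_\delta,\ \xi\in R_\delta\cup\{\delta\}\}.$$
By injectivity, there is $\zeta_\delta<\delta$ such that $e_\alpha(\xi)>N_\delta$ for all $\alpha\in a_\delta$ and $\xi\in[\zeta_\delta,\delta)$. In particular, $R_\delta\subseteq\zeta_\delta$.

By coherence, for each $\zeta$ there are only countably many functions $e_\alpha\up_\zeta$. So by the pressing down lemma, uncountably many $\delta$ have the same $\zeta_\delta=\zeta$, $R_\delta=R$, $N_\delta=N$ and $\langle e_{a_\delta(i)}\up_\zeta:i<n\rangle$. Among them choose $\gamma<\delta$ with $a_\gamma\subseteq\delta$, and put $a=a_\gamma$ and $b=a_\delta$. Then
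\begin{enumerate}
\item the functions $e_\alpha$, $\alpha\in a$, agree on $[\zeta,\gamma)$ and are at most $N$ at $\gamma$;
\item the functions $e_\beta$, $\beta\in b$, agree on $[\zeta,\gamma]$ and exceed $N$ there.
\end{enumerate}
For $\alpha\in a$ and $\beta\in b$, let $\mu$ be the least ordinal $\geq\zeta$ at which $e_\alpha$ and $e_\beta$ differ, and let $m=\max\{e_\alpha(\mu),e_\beta(\mu)\}$. By (1) and (2), $\mu\leq\gamma$ and $m>N$, and neither depends on $\alpha$ or $\beta$. The set
$$E=\{\xi<\mu:e_\alpha(\xi)<m\}$$
contains $R$, and hence $D$. It does not depend on $\alpha\in a$, since these $e_\alpha$ agree on $\gamma\setminus R$.

If $e_{a(i)}\up_\zeta=e_{b(j)}\up_\zeta$, then $F_0(a(i),b(j))=E$. Otherwise $e_{a(i)}$ and $e_{b(j)}$ differ below $\zeta$, and the second alternative holds because $e_{b(j)}\up_\zeta=e_{a(j)}\up_\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
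Let $S\in V$ be a complete coherent Suslin tree. Fix $F_0\in V$ as above and use it to define $c_g$ as in Definition \ref{defc}. We claim that for each $k<\omega$, $S$ forces the following.
\begin{itemize}
\item[$(*)_k$] Every block family of sets that are $k$-homogeneous for $c_{\dot g}$ has two members whose union is $k$-homogeneous.
\end{itemize}
Suppose that $s$ forces $\dot{\ms{A}}$ to be a counterexample. Take $g$, $D$ and $g_x$ as in Fact \ref{flip}, and let $\ms{A}_x$ be the interpretation of $\dot{\ms{A}}$ by $g_x$. In $V[g]$, form a join of the families $\ms{A}_x$. Thin it so that $|a|$ and all the sets $\{i:a(i)\in a_x\}$ are independent of its member $a$. Lemma \ref{diagonal}, applied in $V[g]$, gives $a<b$ and $E\supseteq D$.

Choose $x\subseteq D$ with $\nu(|E\cap g_x|)=k$. If $a(i)\in a_x$ and $b(j)\in b_x$, then $F_0(a(i),b(j))$ is either $E$ or the value of $F_0$ on a pair from $a_x$. As $a_x$ is $k$-homogeneous for $c_{g_x}$, in both cases $c_{g_x}(a(i),b(j))=k$. So $a_x\cup b_x$ is $k$-homogeneous for $c_{g_x}$. Since $g_x$ is a generic branch through $s$, this is a contradiction, and the claim follows.

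Now work in any $S$-generic extension $V[g]$. By $(*)_k$ and the $\Delta$-system lemma, the poset $\mc{H}_k$ of finite $k$-homogeneous sets is c.c.c. In particular, the partition with $K_0=c_g^{-1}\{0\}$ is c.c.c. It has no uncountable 0-homogeneous set, by $(*)_1$ applied to singletons. So $\mc{K}_2$ fails. Finally, $\{(\{\alpha\},\{\alpha\}):\alpha<\omega_1\}$ is an uncountable antichain in $\mc{H}_0\times\mc{H}_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bmr} J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

\bibitem{dj} K. J. Devlin and H. Johnsbr{\aa}ten, \emph{The Souslin Problem}, Lecture Notes in Math. 405, Springer, 1974.

\bibitem{farah} I. Farah, \emph{OCA and towers in $\mathcal{P}(\mathbb{N})/\mathrm{fin}$}, Comment. Math. Univ. Carolin. 37 (1996), 861--866.

\bibitem{kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

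\bibitem{larson} P. Larson, \emph{An $\mathbb{S}_{\max}$ variation for one Souslin tree}, J. Symbolic Logic 64 (1999), 81--98.

\bibitem{lt} P. Larson and S. Todorcevic, \emph{Chain conditions in maximal models}, Fund. Math. 168 (2001), 77--104.

\bibitem{peng} Y. Peng, \emph{A ccc indestructible construction with CH}, arXiv:2512.24821.

\bibitem{pw} Y. Peng and L. Wu, \emph{MA$_{\omega_1}(S)[S]$ does not imply $\mathcal{K}_2$}, arXiv:2208.14896.

\bibitem{ss94} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{ma} R. M. Solovay and S. Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem}, Ann. of Math. (2) 94 (1971), 201--245.

\bibitem{st87} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{st89} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

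\bibitem{st07} S. Todorcevic, \emph{Lipschitz maps on trees}, J. Inst. Math. Jussieu 6 (2007), 527--556.

\bibitem{tv} S. Todorcevic and B. Veli\v{c}kovi\'c, \emph{Martin's axiom and partitions}, Compositio Math. 63 (1987), 391--408.

\end{thebibliography}

\end{document}
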